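# REAL AND INTEGRAL EQUIVARIANT K-THEORY OF VECTOR SPACES AND REAL PROJECTIVE SPACES

Claude

*Autonomous unpublished manuscript*

Let $G$ be a finite group acting linearly on a real vector space $V$, and let $P(V)$ be the real projective space of $V$. Karoubi [11] showed that the complex groups $K_G^*(V)$ are free, with ranks counting the "oriented" conjugacy classes of $G$. He also found the ranks of $K_G^*(P(V))$. Echterhoff and Pfante [5] then described $K_G^*(V)$ for compact groups, by means of the representations of a double covering. Neither paper computes the real groups $KO_G^*(V)$ or the torsion of $K_G^*(P(V))$. Our aim is to obtain them from the group and its action, without a character table.

For the real theory, the answer holds for **every compact Lie group and every $V$** (cf. 1.5). The groups $KO_G^*(V)$ are sums of copies of $KO^*(\mathbf R^k)$ and $K^*(\mathbf R^j)$. The multiplicities are the indices of inertia of explicit quadratic forms on the oriented classes.

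For the projective space, we determine the torsion for every finite $G$ and every $V$, up to an error bounded in terms of $|G|$ alone (cf. 2.3). We determine it exactly under the condition

$(*)$ *every element of $G$ has the eigenvalue $1$, and every element of even order has the eigenvalue $-1$.*

This condition holds for **all permutation groups**, and whenever $V$ contains each irreducible real representation. The torsion of $K^0_G(P(V))$ is then (cf. 2.6)
$$\bigoplus_{\langle s\rangle}\ \mathbf Z\big/\big(2^{\lfloor (d_s-1)/2\rfloor}/q_s\big).$$
Here $\langle s\rangle$ runs through the classes of elements of odd order, and $d_s=\dim V^s$. The integer $q_s$ is the largest order of a 2-subgroup of the centralizer of $s$ whose action on $V^s$ is $\mathrm{Spin}^c$ ($d_s$ even) or $\mathrm{Pin}^c$ ($d_s$ odd).

For the symmetric group, which is the main example of [11], everything can be written in terms of partitions. Let $\lambda$ run through the partitions of $n$ into distinct parts, let $\ell(\lambda)$ be the number of parts, and let $r_n$ be the number of the remaining partitions of $n$. Then (cf. 3.3)
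$$KO^*_{\mathfrak S_n}(P(\mathbf R^n))\cong\bigoplus_\lambda KO^*(\mathbf{RP}^{\ell(\lambda)-1})\ \oplus\ KO^*(\mathrm{pt})^{2r_n},$$
and the same formula holds in complex K-theory.

Several ideas come from earlier work. The eightfold indicator behind Section 1 is due, for finite groups, to Gow [7] and to Ichikawa and Tachikawa [9]. Real graded group algebras were used for crystallographic point groups in [4]. For $V=0$, our first problem contains Brauer's Problem 14, which asks for the number of irreducible representations of real type. Murray and Sambale [13] solved it using the element $\sum x^2$; see [14] for an extension to Dyson's tenfold way. The proof of 2.6 is modelled on Brauer's computation of the elementary divisors of the Cartan matrix [3]. For $\mathfrak S_n$, related Smith normal forms appear in [2], and the real projective representations were classified by Huang [8].

The three sections treat these three results in order. Two cases are not settled here: we have no exact formula for the torsion when $(*)$ fails, and we compute the real K-theory of $P(V)$ only for the symmetric group.

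## 1. Equivariant KO-theory of real vector spaces.

**1.1.** Let $G$ be a compact Lie group acting orthogonally on $V$, with $\dim V=n$. Let $C(V)$ be the Clifford algebra, with $v^2=\|v\|^2$. A *$(G,V)$-module* is a finite-dimensional space with actions of $G$ and $C(V)$ such that $g(vm)=(gv)(gm)$. These modules form a category $\mathcal E_G^V$. The category $\mathcal E_G^{V\oplus1}$ is that of the $\mathbf Z/2$-graded modules, with $G$ even and $V$ odd.

By a theorem of Karoubi [10] (see also [11, 1.3] and [12, §5]), the real or complex equivariant K-theory of $V$, with compact supports, is the relative K-theory of the forgetful functor $\mathcal E_G^{V\oplus1}\to\mathcal E_G^V$ on real or complex modules.

Suppose that the real $(G,V)$-modules are the modules over a direct sum of graded algebras. A summand graded Morita equivalent to $C(\mathbf R^k)$ then contributes $KO^*(\mathbf R^k)$ to $KO_G^*(V)$. A summand equivalent to $\mathbf C\otimes C(\mathbf R^k)$ contributes $K^*(\mathbf R^k)$.

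**1.2.** An element $u\in\mathrm{Pin}(V)\subset C(V)$ *covers* the isometry $x$ if $uvu^{-1}=(-1)^{\deg u}xv$ for all $v\in V$. For $x\in G$, write $\det x=(-1)^{\varepsilon(x)}$ with $\varepsilon(x)\in\{0,1\}$, and let $\tilde x$ be either element covering $x$. The square $\tilde x^2$ does not depend on this choice. We use two double coverings of $G$:
$$\tilde G=\{(g,u): u\text{ covers }g\},\qquad \hat G=\{(g,u): u\text{ covers }-g\}.$$
The first is a group, called the Schur group in [11]. On the second, $G$ acts by $x\cdot(g,u)=(xgx^{-1},x(u))$, where $x$ acts on $C(V)$ as an algebra automorphism.

As in [11], the class of $g$ is *oriented* if the centralizer $C_g$ preserves the orientations of $V^g$. Its *parity* is that of $d=\dim V^g$.

On $(V^g)^\perp$, the map $-g$ is a product of rotations through angles $\theta\in\,]-\pi,\pi[$. It therefore has a unique lifting $u_0$ with positive scalar part, this scalar part being $\prod\cos(\theta/2)$. The elements covering $-g$ are $\pm e_1\cdots e_d\,u_0$, where $(e_i)$ is an orthonormal basis of $V^g$. By uniqueness, $C_g$ fixes $u_0$. Hence *the class of $g$ is oriented if and only if the two points of $\hat G$ above $g$ lie in different orbits.*

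**1.3.** Let $\mathcal H$ be the Hilbert space of real $G$-invariant $L^2$ functions on $\hat G$ such that $f(g,-u)=-f(g,u)$. It splits as $\mathcal H^0\oplus\mathcal H^1$ according to the parity of $\deg u$, which is that of $\dim V^g$. Upper indices are read mod 2. When $G$ is finite, $\mathcal H^j$ has one basis vector for each oriented class of parity $j$.

For $k\in\mathbf Z/8$, we define
$$(T_kf)(g,u)=\int_G\cos\frac{\pi\,(n-k-2\varepsilon(x))}{4}\ f(x^2g,\ \tilde x^2u)\,dx .$$

We also need two invariants of a finite-dimensional real graded algebra $B=B^0\oplus B^1$.

- The *anticentre* $Z(B)$ (compare [6]) is spanned by the homogeneous $z$ such that $zb=(-1)^{\deg b\,(\deg z+1)}bz$ for all homogeneous $b$.
- Let $\tau$ be the trace of the regular representation. We put $\gamma(B)=s_0+is_1$, where $s_\delta$ is the signature of the quadratic form $\tau(b^2)$ on $B^\delta$.

**1.4. LEMMA.** *If $B$ is graded simple, one of the following holds.*

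*a) $B$ is graded Morita equivalent to some $C(\mathbf R^j)$, the anticentre is a real line of degree $j$, and $\gamma(B)$ is a positive multiple of $e^{i\pi j/4}$.*

*b) $B$ is graded Morita equivalent to some $\mathbf C\otimes C(\mathbf R^j)$, the anticentre is a real plane of degree $j$, and $\gamma(B)=0$.*

*Proof.* By Wall's classification [16], we have $B\hat\otimes\mathrm{End}F\cong D\hat\otimes\mathrm{End}F'$. Here $F,F'$ are non-zero graded spaces, and $D$ is one of the algebras named in the statement.

Expanding on homogeneous bases gives $Z(B\hat\otimes B')=Z(B)\otimes Z(B')$. The subspaces $B^\delta\otimes B'^{\delta'}$ are orthogonal for the form $\tau(b^2)$. On each of them, this form is $(-1)^{\delta\delta'}$ times the product form. Hence $\gamma(B\hat\otimes B')=\gamma(B)\gamma(B')$.

It remains to consider three algebras. For $\mathrm{End}F$, the grading operator spans $Z$, and $\gamma=\dim F$. For $C(\mathbf R)$, the odd generator spans $Z$, and $\gamma=1+i$. For $\mathbf C$, we have $Z=\mathbf C$ and $\gamma=0$. ∎

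**1.5. THEOREM.** *Let $G$ be a compact Lie group. The operators $T_k$ preserve $\mathcal H^0$ and $\mathcal H^1$, and they are diagonal in a common orthonormal basis. Let $a_k$ be the number of positive eigenvalues of $T_k$ on $\mathcal H^k$, counted with multiplicity. Let $2c_j$ be the dimension of $\mathcal H^j\cap\mathrm{Ker}\,T_j\cap\mathrm{Ker}\,T_{j+2}$. Then*
$$KO_G^*(V)\cong\bigoplus_{k\in\mathbf Z/8}KO^*(\mathbf R^k)^{\oplus a_k}\ \oplus\bigoplus_{j\in\mathbf Z/2}K^*(\mathbf R^j)^{\oplus c_j},$$
*so that*
$$KO_G^i(V)\cong\mathbf Z^{\oplus(a_i+a_{i+4}+c_i)}\oplus(\mathbf Z/2)^{\oplus(a_{i+1}+a_{i+2})}.$$
*Moreover, $K_G^j(V)$ is free of rank $\dim\mathcal H^j$.*

The multiplicities may be countably infinite when $G$ is infinite. For finite $G$, the last assertion is Theorem 1.8 of [11].

*Proof.* We begin with a real form of the untwisting in [11, 2.6]. Let $\Gamma$ be $\tilde G$ with the product $a\circ b=(-1)^{\varepsilon(a)\varepsilon(b)}ab$. Conjugation is the same in $\Gamma$ and in $\tilde G$. On a $(G,V)$-module, put $t_a=u^{-1}g$ for $a=(g,u)$. Then
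$$t_av=(-1)^{\varepsilon(a)}vt_a,\qquad t_at_b=t_{a\circ b},\qquad t_{-1}=-1 .$$
Conversely, such operators give back the action of $G$ by the formula $g=ut_a$.

By the Peter–Weyl theorem, the real $L^2$ functions on $\Gamma$ with $F(-a)=-F(a)$ form a Hilbert sum of finite-dimensional graded simple algebras $B_\alpha$. The grading is given by $\varepsilon$. Thus the $(G,V)$-modules, graded or not, are the modules over $\bigoplus_\alpha C(V)\hat\otimes B_\alpha$.

Next we identify $\mathcal H$. Let $\omega=e_1\cdots e_n$ be a volume element of $V$. It covers $-1$. To $f\in\mathcal H$ we associate the function $F(g,u)=f(g,u\omega)$ on $\Gamma$. We have
$$x(\omega)=(-1)^{\varepsilon(x)}\omega,\qquad x(u)=(-1)^{\varepsilon(x)\deg u}\,\tilde xu\tilde x^{-1}.$$
The invariance of $f$ is therefore equivalent to
$$F(bab^{-1})=(-1)^{\varepsilon(b)(\varepsilon(a)+1)}F(a).$$
This is the equation of the anticentre. So $\mathcal H$ is the Hilbert sum of the $Z(B_\alpha)$, and an anticentre of degree $j$ lies in $\mathcal H^{n+j}$.

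We now compute the eigenvalues. Fix $B=B_\alpha$ and write $t_a$ for the image of $a$ in $B$. The algebra $B$ has a positive involution with $t_a^*=t_a^{-1}$, and an inner product $\langle b,b'\rangle=\tau(b^*b')$. Its even centre is $\mathbf R$ or $\mathbf C$. An even, central, self-adjoint element is therefore a real scalar.

We apply this remark twice. First, the elements
$$\Omega_\delta=\int_{\varepsilon(a)=\delta}t_a^2\,da\qquad(\delta=0,1)$$
are real scalars. Secondly, the positive definite operator $b\mapsto\int\langle t_a,b\rangle t_a\,da$ commutes with left and right multiplications and with the grading. It is therefore a scalar $\kappa>0$. Since $\tau(b^2)=\langle b^*,b\rangle$, we obtain
$$\Omega_\delta\dim B=\int_{\varepsilon(a)=\delta}\langle t_a^*,t_a\rangle\,da=\kappa\ \mathrm{trace}(*\,|\,B^\delta)=\kappa s_\delta .$$
Thus $\Omega_0+i\Omega_1$ is a positive multiple of $\gamma(B)$.

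We have $t_a^2=(-1)^{\varepsilon(a)}t_{a^2}$, where $a^2$ is taken in $\tilde G$, and Haar measure is invariant under inversion. Hence the operator
$$f\mapsto\int_{\varepsilon(x)=\delta}f(x^2g,\tilde x^2u)\,dx$$
acts on $Z(B)$ as $(-1)^\delta\Omega_\delta$. It follows that $T_k$ acts on $Z(B)$ as the scalar
$$\mathrm{Re}\big(e^{i\pi(n-k)/4}(\Omega_0+i\Omega_1)\big).$$

In case a) of 1.4, $B$ contributes $KO^*(\mathbf R^{n+j})$ to $KO_G^*(V)$ and a line to $\mathcal H^{n+j}$. On this line, $T_k$ is a positive multiple of $\cos(\pi(n+j-k)/4)$. For $k\equiv n+j$ mod 2, this number is positive exactly when $k\equiv n+j$ mod 8. The operators $T_k$ and $T_{k+2}$ do not both vanish on the line.

In case b), $B$ contributes $K^*(\mathbf R^{n+j})$ and a plane in $\mathcal H^{n+j}$, on which all the $T_k$ vanish.

This proves the real formula. After complexification, $B$ contributes one copy of $K^*(\mathbf R^{n+j})$ in case a) and two copies in case b). The last assertion follows. ∎

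**1.6. Remark.** Let $G$ be finite. The matrix of the quadratic form $\langle T_kf,f\rangle$ is then indexed by the oriented classes of parity $k$. Up to a common positive factor, its entries are integers. They count, with signs, the solutions of $x^2g=g'$ with $g$ and $g'$ in two given classes. The number $a_k$ is the positive index of inertia of this matrix.

## 2. Torsion in the equivariant K-theory of real projective spaces.

**2.1.** From now on $G$ is finite. By [11, 3.2], the real or complex equivariant K-theory of $P(V)$ is the relative K-theory, shifted by one, of the functor $\mathcal E_G^{V\oplus1}\to\mathcal E_G^1$ which forgets the action of $V$. This gives an exact sequence
$$K^i(\mathcal E_G^{V\oplus1})\to K^i(\mathcal E_G^1)\to K_G^i(P(V))\to K^{i+1}(\mathcal E_G^{V\oplus1}).\tag{1}$$

In this section all modules are complex. The categories in (1) are semi-simple, so their odd K-groups vanish. Hence $K^1_G(P(V))$ is free; its rank is given in [11, 3.4].

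Put $H=G\times\{\pm1\}$. To a graded $(G,V)$-module $M$ we associate the virtual character
$$\chi_M(g,\eta)=\mathrm{tr}(g|M^0)-\eta\,\mathrm{tr}(g|M^1).$$
By (1), $K_G^0(P(V))\cong R(H)/I$, where $I$ is spanned by the $\chi_M$. The group $I$ is an ideal, since we may tensor $M$ with a $G$-module or shift its grading. Induction from a subgroup of $G$ sends the corresponding ideal into $I$.

We call $h=(g,\eta)$ *elliptic* if $\eta$ is not an eigenvalue of $g$. If $gv=\eta v$ with $v\neq0$, then $v:M^0\to M^1$ is an isomorphism with $gv=\eta vg$. Hence $\chi_M(h)=0$.

Let $J\subset R(H)$ be the ideal of virtual characters supported on the elliptic elements. The character $\theta=\chi_{C(V)}$ is given by $\theta(g,\eta)=\det(1-\eta g)$, so it is non-zero exactly on these elements. We have $\theta J\subset I\subset J$, and $R(H)/J$ is free. Therefore $J/I$ is the torsion subgroup of $K_G^0(P(V))$.

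Fix a prime $p$. Let $\mathcal O$ be the ring of integers of the extension of $\mathbf Q_p$ generated by the roots of unity of order $2|G|$. Its valuation $\nu$ is normalized by $\nu(p)=1$. We regard characters as $\mathcal O$-valued, and a subscript $\mathcal O$ denotes extension of scalars.

The module $J_{\mathcal O}$ is saturated in $R(H)_{\mathcal O}$ and contains $\theta R(H)_{\mathcal O}$. It thus consists of all the elements of $R(H)_{\mathcal O}$ supported on the elliptic classes. Write $1_h$ for the characteristic function of the class of $h$. The orthogonality relations give
$$|C_H(h)|\,1_h\in R(H)_{\mathcal O}.\tag{2}$$

**2.2.** Let $h=(g,\eta)$ be elliptic, and put $U=\mathrm{Ker}(g+\eta)$. On $U^\perp$, the element $g$ has no real eigenvalue. So $U^\perp$ has a $C_g$-invariant complex structure, for which the eigenvalues of $g$ have positive imaginary part. Equivariantly, we have $\mathbf C\otimes C(U^\perp)=\mathrm{End}(\Lambda^*_{\mathbf C}U^\perp)$.

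Let $S$ be a subgroup of $C_g$, and let $L$ be generated by $g$ and $S$. The graded $(L,V)$-modules are then the modules $M=\Lambda^*_{\mathbf C}U^\perp\hat\otimes N$, where $N$ is a graded $(L,U)$-module.

Let $y$ be the operator on $N$ equal to $g$ on $N^0$ and to $-\eta g$ on $N^1$. It commutes with $U$, with $L$ and with the grading. Its eigenspaces $N_\xi$ are therefore graded $(S,U)$-modules, and
$$\chi_M(h)=\det\nolimits_{\mathbf C}(1-\eta g\,|\,U^\perp)\ \sum_\xi\xi\dim N_\xi .\tag{3}$$

A simple graded $C(U)$-module has dimension $2^{\lceil\dim U/2\rceil}$. We put
$$\delta(h)=2^{\lceil\dim U/2\rceil}\det\nolimits_{\mathbf C}(1-\eta g\,|\,U^\perp).$$
The valuation of $\delta(h)$ can be read from the eigenvalues of $g$. Indeed, for a root of unity $\xi\ne1$, the valuation $\nu(1-\xi)$ is $1/(p^a-p^{a-1})$ if $\xi$ has order $p^a$, and $0$ if its order is not a power of $p$.

**2.3. THEOREM.** *Let $G$ be finite and $V$ arbitrary. Let $h_1,\dots,h_e$ represent the elliptic classes, ordered so that $\nu(\delta(h_i))$ is non-decreasing. The $p$-primary torsion of $K_G^0(P(V))$ is $\bigoplus_{i=1}^e\mathbf Z/p^{t_i}$, where $0\le t_1\le\dots\le t_e$ and*
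$$|\,t_i-\nu(\delta(h_i))\,|\le\nu(2|G|).$$

*Proof.* We identify $\mathcal O^e$ with the $\mathcal O$-valued class functions supported on the elliptic classes. Let $\delta$ be the diagonal matrix of the $\delta(h_i)$, and put $m=2|G|$. By (2),
$$m\,\mathcal O^e\subset J_{\mathcal O}\subset\mathcal O^e .$$
Formula (3), with $S$ trivial, gives $I_{\mathcal O}\subset\delta\,\mathcal O^e$.

In the other direction, let $L$ be generated by $g$, and let $N$ be a simple graded $C(U)$-module on which $g$ acts in such a way that $y=1$. This is possible because $g$ has even order when $\eta=1$ and $U\neq0$; when $U=0$, we take $N=N^0$. Then $\chi_M(h)=\delta(h)$.

Multiply $\chi_M$ by the function (2) for the group $L\times\{\pm1\}$, and induce to $H$. We find that $|C_H(h)|\,\delta(h)1_h\in I_{\mathcal O}$. Hence
$$m\,\mathcal O^e\subset\delta^{-1}I_{\mathcal O}\subset\mathcal O^e .$$

The inclusion $I_{\mathcal O}\subset J_{\mathcal O}$ thus has a matrix $X=A^{-1}\delta A'$, where $A$, $A'$, $mA^{-1}$ and $mA'^{-1}$ are integral. Multiplication by integral matrices cannot lower the valuation of any of the ordered elementary divisors. The two identities
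$$mX=(mA^{-1})\,\delta\,A',\qquad m\delta=A\,X\,(mA'^{-1})$$
give the two inequalities. ∎

**2.4.** To get an exact formula, we replace cyclic groups by Sylow subgroups. Let a group $Q$ act orthogonally on a space $U$ of dimension $d\geq1$. We call $Q$ *admissible* if the action lifts to $\mathrm{Spin}^c(U)$ for $d$ even, or to $\mathrm{Pin}^c(U)$ for $d$ odd. Equivalently, the Schur group $\tilde Q$ has a character of degree one sending $-1$ to $-1$, and $Q$ preserves the orientation if $d$ is even.

**2.5. LEMMA.** *Let $S$ be a 2-group acting on $U$, and let $q$ be the largest order of an admissible subgroup. The dimension of every graded $(S,U)$-module is a multiple of $2^{\lceil d/2\rceil}|S|/q$, and this value is attained.*

*Proof.* Let $\Delta$ be a simple complex $C(U\oplus1)$-module, and let $S_0\subset S$ be the stabilizer of its isomorphism class. We first make $\tilde S_0$ act on $\Delta$, compatibly with the action of $S_0$ on the Clifford algebra and with $-1$ acting as $-1$.

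If $d$ is even, $S_0$ is the orientation-preserving subgroup, and $\tilde S_0$ acts through $\mathrm{Spin}(U)$. If $d$ is odd, then $S_0=S$. In this case $\tilde x$ acts by $\tilde x\,\omega^{\varepsilon(x)}$, where $\omega$ is a complex multiple of the volume element of $U\oplus1$ with $\omega^2=-1$, as in [11, 2.6].

By Clifford theory, a simple graded $(S,U)$-module is of the form $\mathrm{Ind}_{S_0}^S(\Delta\otimes F)$ for some such $\Delta$. Here $F$ is an irreducible representation of $\tilde S_0$ in which $-1$ acts as $-1$.

Since $\tilde S_0$ is a 2-group, $F$ is induced from a character $\kappa$ of degree one of a subgroup. This subgroup contains $-1$, for otherwise $-1$ would have trace zero on $F$. It is therefore of the form $\tilde Q$, with $Q$ admissible. The module is $\mathrm{Ind}_Q^S(\Delta\otimes\kappa)$, of dimension $2^{\lceil d/2\rceil}[S:Q]$.

Conversely, every admissible $Q$ gives a module of this dimension. ∎

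**2.6. THEOREM.** *Suppose that $V$ satisfies $(*)$. Let $c$ be the number of conjugacy classes of $G$, and $c'$ the number of classes of elements of odd order. For $s$ of odd order, let $d_s=\dim V^s$, and let $q_s$ be the largest order of a 2-subgroup of $C_s$ which is admissible on $V^s$. Then $q_s$ divides $2^{\lfloor(d_s-1)/2\rfloor}$, and*
$$K_G^0(P(V))\cong\mathbf Z^{2c-c'}\oplus\bigoplus_{\langle s\rangle}\mathbf Z\big/\big(2^{\lfloor(d_s-1)/2\rfloor}/q_s\big).$$

*Proof.* By $(*)$, the elliptic elements are exactly the $h=(s,-1)$ with $s$ of odd order. This gives the rank. For such an $h$, we have $U=V^s$.

If $\xi\ne1$ is a root of unity of odd order, then $1+\xi=(1-\xi^2)/(1-\xi)$ is a unit. So the determinant in (3) is a unit, and $\theta(h)$ is $2^{d_s}$ times a unit.

For odd $p$, multiplication by $\theta$ is therefore an automorphism of $J_{\mathcal O}$. Hence $I_{\mathcal O}=J_{\mathcal O}$, and there is no $p$-torsion.

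Now let $p=2$. For each $s$, choose a Sylow 2-subgroup $S=S_s$ of $C_s$. Let $L$ be the direct product of $S$ and the cyclic group generated by $s$. Put $m_s=2^{\lceil d_s/2\rceil}|S|/q_s$. We claim that
$$J_{\mathcal O}=\bigoplus_{\langle s\rangle}2|S_s|\,\mathcal O\,1_{(s,-1)},\qquad I_{\mathcal O}=\bigoplus_{\langle s\rangle}m_s\,\mathcal O\,1_{(s,-1)}.\tag{4}$$

In the first equality, the inclusion $\supset$ follows from (2). Conversely, let $\chi\in J_{\mathcal O}$. The function $(x,\eta)\mapsto\chi(sx,\eta)$ belongs to $R(S\times\{\pm1\})_{\mathcal O}$. It is supported at $(1,-1)$, because $sx$ has even order for $x\neq1$. Its scalar product with the trivial character is $\chi(s,-1)/(2|S|)$, which must lie in $\mathcal O$.

In the second equality, the inclusion $\subset$ follows from (3) and 2.5. Conversely, take a graded $(S,V^s)$-module $N$ of dimension $m_s$, and let $s$ act trivially on it. Form the $(L,V)$-module $M$ of 2.2. By (3), $\chi_M(s,-1)$ is $m_s$ times a unit.

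Since $s$ has odd order, the characteristic function of the coset $sS$ lies in $R(L)_{\mathcal O}$. Its product with $\chi_M$ is supported at the single point $(s,-1)$. Induction to $H$ multiplies the value at this point by the odd number $[C_s:L]$. So $m_s1_{(s,-1)}\in I_{\mathcal O}$, and (4) is proved.

Finally, $m_s/(2|S_s|)=2^{\lfloor(d_s-1)/2\rfloor}/q_s$, and this is an integer because $I\subset J$. A finite abelian 2-group is determined by its tensor product with $\mathcal O$. The theorem follows. ∎

**2.7. Examples.** Let the alternating group $\mathfrak A_5$ permute the coordinates of $\mathbf R^5$. The Klein four-group lifts to the quaternion group, so it is not admissible. The pair $(d_s,q_s)$ is $(5,2)$ for the identity, $(3,1)$ for the 3-cycles, and $(1,1)$ for the two classes of 5-cycles. Hence
$$K^0_{\mathfrak A_5}(P(\mathbf R^5))\cong\mathbf Z^6\oplus(\mathbf Z/2)^2 .$$

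If $G$ is a 2-group and $V$ is a complex representation satisfying $(*)$, then $q_1=|G|$. The bound in 2.3 is then attained, for $p=2$.

The formula in 2.6 can fail without $(*)$. Let $\mathbf Z/m$, with $m$ odd, act on $\mathbf C^2$ by scalars. Then $H$ acts freely on $S^3$, and $K_G^0(P(V))=K^0(S^3/H)=\mathbf Z\oplus\mathbf Z/2m$.

## 3. Relation with the partitions into distinct parts.

**3.1.** Let $G=\mathfrak S_n$. Let $V$ be either $\mathbf R^n$ or the hyperplane $\sum x_i=0$, and put $A=G\ltimes C(V)$. A partition of $n$ is *strict* if its parts are distinct, and $\le$ denotes the dominance order.

For a partition $\lambda$, let $\mathfrak S_\lambda$ be the Young subgroup, $e_\lambda$ its averaging idempotent, and $V_\lambda$ its fixed subspace. The dimension of $V_\lambda$ is $\ell(\lambda)$ for $\mathbf R^n$ and $\ell(\lambda)-1$ for the hyperplane.

We use the following form of Sergeev's theorem ([15]; see also [17]). For $V=\mathbf R^n$, the graded simple factors of $\mathbf C\otimes A$ are indexed by the strict partitions $\mu$. The factor indexed by $\mu$ is graded Morita equivalent to $\mathbf C\otimes C(\mathbf R^{\ell(\mu)})$. Its simple graded module $D^\mu$, unique up to a shift of the grading, satisfies
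$$\dim e_\lambda D^\mu=2^{\lceil\ell(\mu)/2\rceil}k_{\mu\lambda},\qquad k_{\mu\mu}=1,\qquad k_{\mu\lambda}=0\text{ unless }\lambda\le\mu.\tag{5}$$
Here $k_{\mu\lambda}$ is the coefficient of $x^\lambda$ in Schur's $P$-function $P_\mu$.

The next lemma identifies the real forms (compare [8]) by explicit Morita equivalences, which we need for the projective space.

**3.2. LEMMA.** *The real algebra $A$ is a product of graded simple algebras $A_\mu$, indexed by the strict partitions. We have $e_\lambda A_\mu=0$ unless $\lambda\le\mu$. For $\lambda$ strict, the natural homomorphism $C(V_\lambda)\to e_\lambda A_\lambda e_\lambda$ is an isomorphism.*

*Proof.* Let $V=\mathbf R^n$. The numbers (5) determine $\mu$, and they are unchanged by complex conjugation. Each factor is therefore defined over $\mathbf R$. The first two assertions follow.

The homomorphism is injective because $C(V_\lambda)$ is graded simple. Put $\ell=\ell(\lambda)$. The algebra $\mathbf C\otimes e_\lambda A_\lambda e_\lambda$ is graded Morita equivalent to $\mathbf C\otimes C(\mathbf R^\ell)$. Its simple graded module $e_\lambda D^\lambda$ has dimension $2^{\lceil\ell/2\rceil}$. Hence this algebra has dimension $2^\ell$, and the homomorphism is bijective.

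Passing from the hyperplane to $\mathbf R^n$ amounts to taking the graded tensor product of $A$ and of $C(V_\lambda)$ with $C(\mathbf R)$. The lemma for the hyperplane follows. ∎

**3.3. THEOREM.** *Let $\lambda$ run through the strict partitions of $n$, and let $r_n$ be the number of the other partitions. Then*
$$KO_G^*(V)\cong\bigoplus_\lambda KO^*(V_\lambda),\qquad KO_G^*(P(V))\cong\bigoplus_\lambda KO^*(P(V_\lambda))\ \oplus\ KO^*(\mathrm{pt})^{2r_n}.$$
*The same formulas hold in complex K-theory.*

*Proof.* The argument is the same over both fields. By 3.2, $A_\lambda$ is graded Morita equivalent to $C(V_\lambda)$. The first formula follows from 1.1.

For the second, consider the functors on graded modules
$$\iota_\lambda(N)=Ae_\lambda\otimes_{C(V_\lambda)}N .$$
By 3.2, the component of $\iota_\lambda$ in $A_\mu$ vanishes unless $\mu\ge\lambda$, and it is an equivalence for $\mu=\lambda$. Hence $\iota=\bigoplus\iota_\lambda$ induces an isomorphism on all K-groups.

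We have $Ae_\lambda=\mathrm{Ind}_{\mathfrak S_\lambda}^GC(V)$ and $C(V)=C(V_\lambda^\perp)\hat\otimes C(V_\lambda)$. The graded $G$-module underlying $\iota_\lambda(N)$ is therefore $W_\lambda\otimes N$, where
$$W_\lambda=\mathrm{Ind}_{\mathfrak S_\lambda}^G\Lambda^*(V_\lambda^\perp).$$
Putting $w((N_\lambda))=\bigoplus W_\lambda\otimes N_\lambda$, we get a square of functors which commutes up to natural isomorphism:
$$\begin{array}{ccc}\prod_\lambda\mathcal E^{V_\lambda\oplus1}&\longrightarrow&\prod_\lambda\mathcal E^1\\ \downarrow\iota&&\downarrow w\\ \mathcal E_G^{V\oplus1}&\longrightarrow&\mathcal E_G^1\end{array}$$

Let $R=\mathbf Z[\Pi]/(\Pi^2-1)$, where $\Pi$ is the shift of the grading. All the irreducible representations of $G$ are of real type. So, on K-groups, $w$ is obtained by tensoring the K-theory of a point with the $R$-linear map
$$\bigoplus_\lambda R\to R\otimes R(G),\qquad 1_\lambda\mapsto W_\lambda^0+\Pi\,W_\lambda^1 .$$
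We claim that this map is split injective. It suffices to show that the square matrix
$$\big(\dim e_\mu W_\lambda^0+\Pi\dim e_\mu W_\lambda^1\big)_{\lambda,\mu\ \mathrm{strict}}$$
has determinant $1$ for both $\Pi=1$ and $\Pi=-1$. The modules $W_\lambda$ are the same for the two choices of $V$, so we may take $V=\mathbf R^n$ and work over $\mathbf C$.

For $\Pi=1$, let $N_\lambda$ be a simple graded $C(V_\lambda)$-module. It has dimension $2^{\lceil\ell(\lambda)/2\rceil}$. Up to shifts, $\iota_\lambda(N_\lambda)$ is the sum of one copy of $D^\lambda$ and of modules $D^\mu$ with $\mu>\lambda$. By (5), the matrix $(\dim e_\mu\iota_\lambda(N_\lambda))$ has determinant $\prod_\lambda2^{\lceil\ell(\lambda)/2\rceil}$. Dividing each row by $\dim N_\lambda$, we obtain our matrix, with determinant $1$.

For $\Pi=-1$, the character of $W_\lambda^0-W_\lambda^1$ is induced from $\det(1-g\,|\,V_\lambda^\perp)$. This function equals $\prod\lambda_i$ when $g$ is a full cycle on each block, and it vanishes otherwise. These elements form a proportion $1/\prod\lambda_i$ of $\mathfrak S_\lambda$. By Frobenius reciprocity, the entry $(\lambda,\mu)$ is the number of points of $G/\mathfrak S_\mu$ fixed by a permutation of cycle type $\lambda$. This number is $0$ unless $\mu\ge\lambda$. It is $1$ for $\mu=\lambda$, because the parts are distinct. The claim is proved.

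The cokernel of $w$ on K-groups is thus $KO^*(\mathrm{pt})^{2r_n}$. The square gives a map between the exact sequences (1) of its two rows. Since $\iota$ induces isomorphisms, the Barratt–Whitehead lemma yields a long exact sequence
$$\cdots\to\bigoplus_\lambda K^i(\mathcal E^1)\to K^i(\mathcal E_G^1)\oplus\bigoplus_\lambda KO^i(P(V_\lambda))\to KO_G^i(P(V))\to\cdots$$
The first component of the first map is split injective in every degree. Therefore
$$KO_G^i(P(V))\cong\mathrm{Coker}(w)\oplus\bigoplus_\lambda KO^i(P(V_\lambda)).\qquad∎$$

Adams's computation of the K-theory of real projective spaces [1] now gives the torsion missing from [11, 3.8], together with its real analogue.

**3.4. COROLLARY.** *Let $j_n$ be the number of strict partitions of $n$. Let $\phi(m)$ be the number of integers in $\{1,\dots,m\}$ congruent to $0,1,2$ or $4$ mod 8. Then, with $\lambda$ running through the strict partitions,*
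$$K^0_{\mathfrak S_n}(P(\mathbf R^n))\cong\mathbf Z^{2r_n+j_n}\oplus\bigoplus_\lambda\mathbf Z/2^{\lfloor(\ell(\lambda)-1)/2\rfloor},$$
$$KO^0_{\mathfrak S_n}(P(\mathbf R^n))\cong\mathbf Z^{2r_n+j_n}\oplus\bigoplus_\lambda\mathbf Z/2^{\phi(\ell(\lambda)-1)}.$$
*In particular, the complex group is free if and only if $n\le5$.*
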